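\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sn}{{\mathfrak{S}_n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sg}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Degrees of $\mathfrak{S}_n$-stable regular sequences]
{Degrees of $\mathfrak{S}_n$-stable regular sequences in any number of variables}
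\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Galetto, Geramita and Wehlau asked in which degrees a complete
  intersection ideal stable under permutations of the $n$ variables can
  be generated. We complete the answer for all $n$ and all
  representation types. In particular, a copy of the standard
  representation in degree $d$ and a symmetric polynomial of degree $a$
  can be chosen to form a regular sequence if and only if $\gcd(n,d)$
  divides $a$. We also determine exactly which symmetric polynomials
  occur in such a sequence, and which degrees remain possible when the
  standard representation is spanned by differences of powers of the
  variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\CC[x_1,x_2,\dots,x_n]$, with $n\geq 2$, have its standard
grading, and let $\mm$ be the ideal generated by the variables. Recall
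that $n$ homogeneous polynomials of positive degree form a regular
sequence, which is then called maximal, exactly when they have no common
zero other than the origin. The symmetric group $\Sn$ permutes the
variables. We call a homogeneous regular sequence \emph{stable} if the
ideal $I$ that it generates is $\Sn$-stable. The graded representation
$I/\mm I$ is the \emph{type} of the sequence. Generators of $I$ can
always be chosen so that they span a copy of $I/\mm I$.

Galetto, Geramita and Wehlau showed that the type is a sum of trivial
representations $S^{(n)}$ and at most one other irreducible
representation. That summand is the alternating representation
$S^{(1^n)}$, the standard representation $S^{(n-1,1)}$ or, for $n=4$,
the representation $S^{(2,2)}$ \cite[Prop.~2.5]{SCI}. They asked in
which degrees the summands can lie, and studied this question in
\cite{GGW}, with explicit results for $n\leq 4$ and partial results for
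larger $n$. The purpose of this paper is to finish the answer. For
maximal sequences there are four cases.
\begin{enumerate}
\item \emph{All generators are symmetric.} This case was settled in
  \cite{GGW} for $n\leq4$. For general $n$ it is covered by a known
  criterion for weighted polynomial rings \cite{FH,GLY}, which we recall
  in Theorem~\ref{thm:sym}.
\item \emph{One generator is alternating.} Necessary conditions were
  given in \cite{GGW}. We give a necessary and sufficient condition in
  Theorem~\ref{thm:alt}.
\item \emph{The type is $S^{(n-1,1)}\oplus S^{(n)}$, in degrees $d$ and
  $a$.} We prove in Theorem~\ref{thm:std} that a sequence exists if and
  only if
  \[
    \gcd(n,d)\mid a .
  \]
  This is our main result.
\item \emph{The type contains $S^{(2,2)}$.} This case was settled in
  \cite{GGW}.
\end{enumerate}
Shorter sequences reduce to maximal ones, and the resulting
classification is Theorem~\ref{thm:all}.

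In the third case, the analysis in \cite{GGW} is restricted to the copy
of $S^{(n-1,1)}$ spanned by the polynomials $x_i^d-x_n^d$. The triple
$(n,d,a)$ is called \emph{good} there if these polynomials form a
regular sequence with some symmetric polynomial of degree $a$. Among the
criteria of \cite[\S3]{GGW} are that $\gcd(n,d)\mid a$ is necessary for
goodness, and that it is sufficient if $d$ is a prime power or $a$ is
large. It is not sufficient in general. We determine all good triples in
Theorem~\ref{thm:good}: the triple $(n,d,a)$ is good if and only if, for
every partition of $n$ into divisors of $d$, the integer $a$ lies in the
semi-group generated by the parts.

For other copies of the standard representation, the closest earlier
result concerns coprime $n$ and $d$. In that case Haiman
\cite[\S2.5]{Haiman}, with an argument due to Kraft, found a copy in
degree $d$ that forms a regular sequence with $x_1+\dots+x_n$. Explicit
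examples come from Dunkl's singular polynomials \cite{Dunkl,CE}; see also
\cite{SW} for recent work on stable systems of parameters for reflection
groups. Substituting powers of the variables, and taking a power of the
symmetric generator, one reaches the triples for which $n$ is coprime to
$d/\gcd(a,d)$. The triple $(10,12,2)$, for instance, is neither of this
form nor good.

Our proof deforms the polynomials $x_i^d-x_n^d$ and follows their common
zeros. It gives more than the degrees. Theorem~\ref{thm:prescribed}
decides, for each individual symmetric polynomial $f$, whether $f$ forms
a regular sequence with some standard representation in degree $d$. One
only has to evaluate $f$ at one point for each divisor of $\gcd(n,d)$.

\section{Regular sequences of symmetric and alternating polynomials}

We write $e_1,\dots,e_n$ for the elementary symmetric polynomials, so
that $R^\Sn=\CC[e_1,\dots,e_n]$. For a set or sequence $J$ of positive
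integers, $\sg{J}$ denotes the semi-group of linear combinations of its
elements with non-negative integer coefficients. In particular,
$0\in\sg{J}$. We put
\[
  N_J(d_1,\dots,d_t):=\#\{i : d_i\in\sg{J}\}.
\]

\subsection{Sequences of symmetric polynomials}

Let $E$ be the affine space with coordinates $e_1,\dots,e_n$, on which
$\CC^\times$ acts with weights $1,\dots,n$. The quotient map
$\CC^n\to E$ is surjective, and only the origin maps to the origin. We
may therefore look for common zeros of symmetric polynomials in $E$.

For a non-empty set $J\subseteq\{1,\dots,n\}$, let $L_J\subseteq E$ be
the subspace on which $e_j=0$ for all $j\notin J$. Let $L_J^\circ$ be
its open subset on which $e_j\neq0$ for all $j\in J$. The sets
$L_J^\circ$ partition $E\setminus\{0\}$. If $m\notin\sg{J}$, then every
element of $R^\Sn_m$ vanishes on $L_J$. If $m\in\sg{J}$, then some
monomial in the $e_j$ of degree $m$ has no zero on $L_J^\circ$.

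The next lemma applies the argument of \cite[\S3]{GLY} to a subvariety
of $E$.

\begin{lemma}\label{lem:cut}
  Let $X\subseteq E$ be the zero set of a proper homogeneous ideal of
  $R^\Sn$, and let $d_1,\dots,d_t$ be positive integers. There exist
  $f_i\in R^\Sn_{d_i}$, $1\leq i\leq t$, with no common zero in
  $X\setminus\{0\}$ if and only if
  \[
    N_J(d_1,\dots,d_t)\geq\dim(X\cap L_J)
  \]
  for every non-empty $J\subseteq\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
  At most $N_J(d_1,\dots,d_t)$ of the $f_i$ restrict to non-zero
  functions on $L_J$, and every irreducible component of $X\cap L_J$
  contains the origin. If the inequality fails for $J$, then Krull's
  theorem shows that the common zero set of the $f_i$ in $X\cap L_J$ has
  positive dimension.

  Conversely, assume the inequalities. We choose $f_1,f_2,\dots,f_t$ in
  turn. Let $X_{J,i}$ be the common zero set of $f_1,\dots,f_i$ in
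  $X\cap L_J^\circ$. If $d_i\in\sg{J}$, then the elements of
  $R^\Sn_{d_i}$ that vanish on a given irreducible component of
  $X_{J,i-1}$ form a proper subspace. We take $f_i$ outside these
  finitely many subspaces, for all such $J$ at once. At the end, each
  $X_{J,t}$ is empty or has dimension at most
  $\dim(X\cap L_J)-N_J(d_1,\dots,d_t)\leq0$. It is also a union of
  $\CC^\times$-orbits of dimension one, so it is empty.
\end{proof}

Following \cite{GGW}, we call $(d_1,\dots,d_n)$ a \emph{regular degree
  sequence} if there is a regular sequence of homogeneous symmetric
polynomials of these degrees. Taking $X=E$ in Lemma~\ref{lem:cut} gives
the following known result. For arbitrary weights it is proved in
\cite[\S3]{GLY}; a version for polynomials without linear terms is due
to Friedlander and Halperin \cite{FH}.

\begin{theorem}\label{thm:sym}
  A sequence $(d_1,\dots,d_n)$ of positive integers is a regular degree
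  sequence if and only if $N_J(d_1,\dots,d_n)\geq\#J$ for every
  non-empty $J\subseteq\{1,\dots,n\}$.
\end{theorem}

\subsection{Sequences containing an alternating polynomial}

Let $\Delta=\prod_{i<j}(x_j-x_i)$. The homogeneous alternating
polynomials are the products $h\Delta$ with $h$ homogeneous and
symmetric. Their degrees are thus of the form $b+\binom n2$ with
$b\geq0$.

\begin{theorem}\label{thm:alt}
  Let $d_1,\dots,d_{n-1}$ be positive integers and let $b\geq0$. There
  is a regular sequence consisting of symmetric polynomials of degrees
  $d_1,\dots,d_{n-1}$ and an alternating polynomial of degree
  $b+\binom n2$ if and only if, for every non-empty
  $J\subseteq\{1,\dots,n\}$,
  \begin{equation}\label{eq:alt}
    N_J(d_1,\dots,d_{n-1})\geq
    \begin{cases}
      \#J-1, & \text{if } b\in\sg{J} \text{ and }
               J\cap\{n-1,n\}\neq\varnothing;\\
      \#J, & \text{otherwise.}
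    \end{cases}
  \end{equation}
\end{theorem}

\begin{proof}
  For $h\in R^\Sn_b$, the polynomial $h\Delta$ has the same zeros as the
  symmetric polynomial $h\Delta^2$. Let $X_h\subseteq E$ be the zero set
  of the latter. The dimension of $X_h\cap L_J$ is $\#J$ if $h\Delta^2$
  vanishes identically on $L_J$, and is $\#J-1$ otherwise.

  Identify a point of $L_J$ with the polynomial
  $t^n+\sum_{j\in J}(-1)^je_jt^{n-j}$, whose discriminant is $\Delta^2$.
  If $J$ contains neither $n-1$ nor $n$, then all these polynomials are
  divisible by $t^2$, so $\Delta^2$ vanishes on $L_J$. Otherwise $L_J$
  contains $t^n-1$ or $t^n-t$, which have distinct roots, so $\Delta^2$
  does not vanish identically on $L_J$.

  If $b\notin\sg{J}$, then every $h\in R^\Sn_b$ vanishes on $L_J$. On
  the other hand, the sum $h_0$ of all monomials in $e_1,\dots,e_n$ of
  degree $b$ restricts to a non-zero polynomial on every $L_J$ with
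  $b\in\sg{J}$.

  Hence $\dim(X_h\cap L_J)$ is at least the right-hand side of
  \eqref{eq:alt} for all $h$ and $J$, with equality for all $J$ when
  $h=h_0$. Both implications now follow from Lemma~\ref{lem:cut}.
\end{proof}

\begin{example}
  For $b\geq1$, it is necessary that $(d_1,\dots,d_{n-1},b)$ be a
  regular degree sequence \cite[\S2.3]{GGW}. This is not sufficient.
  Take $n=5$, $(d_1,\dots,d_4)=(1,2,4,5)$ and $b=3$. These five numbers
  are the degrees of the elementary symmetric polynomials, but
  \eqref{eq:alt} fails for $J=\{3\}$.
\end{example}

\section{Regular sequences containing the standard representation}

Throughout this section $d$ and $a$ are positive integers. We write
$p_r=x_1^r+\dots+x_n^r$ for the power sums and $\mu_k$ for the group of
$k^{\rm th}$ roots of unity. The common zeros in $\PP^{n-1}$ of the
polynomials $x_i^d-x_n^d$ are represented by the points of the finite
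set
\[
  \V_d:=\{z\in\mu_d^n : z_n=1\}.
\]

For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$, let
$Q_\lambda\in\CC^n$ be a point whose coordinates list the elements of
$\mu_{\lambda_1}$, then those of $\mu_{\lambda_2}$, and so on, ending
with $1$. Then
\begin{equation}\label{eq:pQ}
  p_r(Q_\lambda)=\sum_{i\,:\,\lambda_i\mid r}\lambda_i .
\end{equation}
For a divisor $k$ of $n$, we abbreviate $Q_{(k,\dots,k)}$ to $Q_k$. Thus
each $k^{\rm th}$ root of unity occurs $n/k$ times among the coordinates
of $Q_k$.

\subsection{Classification of good triples}

We first treat the problem posed in \cite[\S3.2]{GGW}.

\begin{definition}
  The triple $(n,d,a)$ is \emph{good} if
  $x_1^d-x_n^d,\dots,x_{n-1}^d-x_n^d,f$ is a regular sequence for some
  $f\in R^\Sn_a$, and \emph{bad} if not.
\end{definition}

For $z\in\CC^n$, let $\Gamma(z)$ be the set of integers $m\geq0$ such
that some element of $R^\Sn_m$ is non-zero at $z$. Products of power
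sums span $R^\Sn$, so
\begin{equation}\label{eq:Gamma}
  \Gamma(z)=\sg{r\geq1 : p_r(z)\neq0}.
\end{equation}
In particular, \eqref{eq:pQ} gives $\Gamma(Q_\lambda)=\sg{\lambda}$.

\begin{lemma}\label{lem:divisors}
  Let $z\in\mu_d^n$. Then $\Gamma(z)$ contains $n$ and is generated by
  divisors of $d$.
\end{lemma}

\begin{proof}
  The first assertion holds because $e_n(z)\neq0$. For the second,
  suppose $p_r(z)\neq0$ and put $m=\gcd(r,d)$. The class of $r/m$ is a
  unit modulo $d/m$, so it lifts to a unit $s$ modulo $d$. Then
  $r\equiv sm\pmod d$. The automorphism of $\QQ(\mu_d)$ that raises
  $d^{\rm th}$ roots of unity to the power $s$ sends $p_m(z)$ to
  $p_r(z)$, so $p_m(z)\neq0$. Every generator in \eqref{eq:Gamma} is
  therefore a multiple of a generator that divides $d$.
\end{proof}

\begin{theorem}\label{thm:good}
  The triple $(n,d,a)$ is good if and only if $a\in\sg{\lambda}$ for
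  every partition $\lambda$ of $n$ all of whose parts divide $d$.
\end{theorem}

\begin{proof}
  The triple is good exactly when some $f\in R^\Sn_a$ has no zero on
  $\V_d$. A complex vector space is not a finite union of proper
  subspaces, so this happens exactly when $a\in\Gamma(z)$ for all
  $z\in\V_d$.

  If all parts of $\lambda$ divide $d$, then $Q_\lambda\in\V_d$ and
  $\Gamma(Q_\lambda)=\sg{\lambda}$. Hence the condition is necessary.
  Conversely, assume the condition and let $z\in\V_d$. By
  Lemma~\ref{lem:divisors}, $n$ is a sum of divisors of $d$ that lie in
  $\Gamma(z)$. These form a partition $\lambda$ of $n$, and
  $a\in\sg{\lambda}\subseteq\Gamma(z)$.
\end{proof}

\begin{remark}
  The reduction to a single point and the use of Galois automorphisms
  come from \cite[\S3.2]{GGW}. The additional observation is that
  $e_n(z)\neq0$ lets us replace $z$ by a point $Q_\lambda$. We have not
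  used the theorem of Lam and Leung \cite{LL} on vanishing sums of roots
  of unity, on which several criteria in \cite{GGW} rely. In fact,
  Lemma~\ref{lem:divisors} contains its non-trivial half. If
  $z\in\mu_d^n$ and $p_1(z)=0$, then $n$ is a sum of divisors of $d$
  greater than $1$, and hence a sum of primes dividing $d$.
\end{remark}

\begin{example}\label{ex:good}
  Partitions with a part equal to $1$ impose no condition. For
  $(n,d)=(7,30)$, the remaining partitions are $(5,2)$ and $(3,2,2)$.
  Thus $(7,30,a)$ is good if and only if $a\notin\{1,3\}$. For $a=5$ no
  single product of power sums will do, since each one vanishes at
  $Q_{(5,2)}$ or at $Q_{(3,2,2)}$.

  For $(n,d)=(10,12)$, the partitions with no part equal to $1$ or $2$
  are $(6,4)$ and $(4,3,3)$. Since $\sg{4,6}$ is contained in both
  $\sg{2}$ and $\sg{3,4}$, the triple $(10,12,a)$ is good if and only if
  $a\in\sg{4,6}$. In particular, $(10,12,2)$ is bad.
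\end{example}

\subsection{Zeros shared by all standard representations}

We now allow an arbitrary copy of $S^{(n-1,1)}$ in $R_d$. Some points of
$\V_d$ are zeros of every such copy.

\begin{prop}\label{prop:forced}
  Let $W\subseteq R_d$ be a subrepresentation isomorphic to
  $S^{(n-1,1)}$, and let $k$ divide $\gcd(n,d)$. Then every element of
  $W$ vanishes at $Q_k$.
\end{prop}

\begin{proof}
  Let $H\subseteq\Sn$ be the subgroup of permutations that send $Q_k$ to
  $\omega Q_k$ for some $\omega\in\mu_k$. Every $\omega\in\mu_k$ occurs
  in this way, and $H$ contains all permutations of equal coordinates of
  $Q_k$. Hence $H$ is transitive on $\{1,\dots,n\}$. Its invariants in
  the permutation representation $S^{(n)}\oplus S^{(n-1,1)}$ then form a
  line, so it has no non-zero invariant in $S^{(n-1,1)}\cong W^*$. Since
  $k\mid d$, evaluation at $Q_k$ is an $H$-invariant linear form on $W$.
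  It is therefore zero.
\end{proof}

\subsection{Deforming the differences of powers}\label{sec:deform}

We will show that Proposition~\ref{prop:forced} is the only obstruction.
Let $\Lambda$ be the set of pairs $(r,s)$ of positive integers with
$rs<d$. For $c\in\CC^\Lambda$, define
\begin{equation}\label{eq:family}
  \begin{split}
    F_c(x;t)&:=t^d+\sum_{(r,s)\in\Lambda}c_{r,s}\,p_r(x)^s\,t^{d-rs},\\
    g_i^c&:=F_c(x;x_i)-F_c(x;x_n)\qquad(1\leq i\leq n-1).
  \end{split}
\end{equation}
The linear map $R_1\to R_d$ sending $x_i$ to $F_c(x;x_i)$ is
$\Sn$-equivariant. Hence the $g_i^c$ are a basis of a copy of
$S^{(n-1,1)}$, unless they are all zero. Let $Z(c)\subseteq\PP^{n-1}$ be
their common zero set. We have $g_i^0=x_i^d-x_n^d$, so
$Z(0)=\{[z]:z\in\V_d\}$. Topological terms refer to the Euclidean
topology unless we say otherwise.

For the rest of this subsection we fix $z\in\V_d$ and set
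\[
  T:=\{r : 1\leq r\leq d-1,\ p_r(z)\neq0\},\qquad
  k:=\gcd(T\cup\{d\}).
\]
Let $Y$ be the vector space of functions $y\colon\mu_d\to\CC$ such that
$y(\omega\zeta)=\omega\,y(\zeta)$ for all $\omega\in\mu_k$ and
$\zeta\in\mu_d$. For $y\in Y$, put
\[
  y(z):=(y(z_1),\dots,y(z_n))\in\CC^n,\qquad
  G_y(t):=\prod_{\zeta\in\mu_d}(t-y(\zeta)).
\]
The point $y(z)$ depends linearly on $y$, and its coordinates are roots
of $G_y$. Grouping the factors of $G_y$ by cosets of $\mu_k$ shows that
it is a polynomial in $t^k$.

Our aim is to prove that, as $c$ varies, the zero $[z]$ sweeps out at
least an open part of the linear space formed by the points $[y(z)]$.
First we check that this space contains one of the points of
Proposition~\ref{prop:forced}, up to permutation.

\begin{lemma}\label{lem:Qk}
  The integer $k$ divides $\gcd(n,d)$, and there exists $y\in Y$ such
  that $y(z)$ is a permutation of $Q_k$.
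\end{lemma}

\begin{proof}
  By definition $k\mid d$. The value $p_r(z)$ depends only on $r$ modulo
  $d$, so $p_r(z)=0$ whenever $k\nmid r$. By \eqref{eq:Gamma}, all
  elements of $\Gamma(z)$ are multiples of $k$. Thus $k\mid n$ by
  Lemma~\ref{lem:divisors}, and $e_j(z)=0$ whenever $k\nmid j$. It
  follows that $\prod_i(t-z_i)$ is a polynomial in $t^k$. The multiset
  of coordinates of $z$ is therefore a union of $n/k$ cosets of $\mu_k$,
  possibly repeated. Choose a representative $\rho$ of each coset of
  $\mu_k$ in $\mu_d$, and define $y(\omega\rho)=\omega$ for
  $\omega\in\mu_k$. Then $y\in Y$ maps each coset bijectively onto
  $\mu_k$, so $y(z)$ is a permutation of $Q_k$.
\end{proof}

For $u\in\CC^T$, consider the polynomials
\[
  \varphi_u(t):=\sum_{r\in T}u_rt^{d-r},\qquad
  H_u(t):=t^d-1+\varphi_u(t).
\]
Take disjoint closed discs of equal radius centered at the points of
$\mu_d$. For small $u$ we have $|\varphi_u(t)|<|t^d-1|$ on their
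boundaries. By Rouch\'e's theorem, $H_u$ has exactly one root
$y_u(\zeta)$ in the disc around $\zeta$. This root is simple and depends
holomorphically on $u$. Since $H_u$ is a polynomial in $t^k$, uniqueness
shows that $y_u\in Y$. Moreover $G_{y_u}=H_u$ and $y_0(z)=z$.

The power sum $p_k$ may vanish at $z$. The next lemma shows that a small
deformation makes it non-zero. The expansion in its proof is a form of
Mellin's series for the roots of a polynomial \cite{Mellin}.

\begin{lemma}\label{lem:mellin}
  There are arbitrarily small $u\in\CC^T$ with $p_k(y_u(z))\neq0$.
\end{lemma}

\begin{proof}
  If $T$ is empty, then $k=d$ and $p_d(z)=n\neq0$, so $u=0$ will do.
  Assume $T\neq\varnothing$. We integrate around the disc centered at
  $\zeta\in\mu_d$. The residue theorem and integration by parts give
  \begin{align*}
    y_u(\zeta)^k-\zeta^k
    &=\frac1{2\pi i}\oint t^k
      \left(\frac{H_u'(t)}{H_u(t)}-\frac{H_0'(t)}{H_0(t)}\right)dt\\
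    &=-\frac k{2\pi i}\oint t^{k-1}
      \log\left(1+\frac{\varphi_u(t)}{t^d-1}\right)dt
     =k\sum_{m\geq1}\frac{(-1)^m}{m}\operatorname*{Res}_{t=\zeta}
      \frac{t^{k-1}\varphi_u(t)^m}{(t^d-1)^m}.
  \end{align*}
  For positive integers $M$ and $m$, the local substitution
  $t=\zeta(1+w)^{1/d}$ shows that
  \[
    \operatorname*{Res}_{t=\zeta}\frac{t^{M-1}}{(t^d-1)^m}
    =\frac{\zeta^M}{d}\binom{M/d-1}{m-1}.
  \]
  Let $\alpha=(\alpha_r)_{r\in T}$ be a non-zero vector of non-negative
  integers, and put
  \[
    m=\sum_{r\in T}\alpha_r,\qquad M=k+\sum_{r\in T}\alpha_r(d-r).
  \]
  Expand $\varphi_u^m$ by the multinomial theorem and sum over
  $\zeta=z_1,\dots,z_n$. The coefficient of $\prod_ru_r^{\alpha_r}$ in
  the Taylor series of $p_k(y_u(z))$ is found to be
  \begin{equation}\label{eq:coef}
    \frac{(-1)^m\,k}{d\prod_{r\in T}\alpha_r!}\;p_M(z)
    \prod_{j=1}^{m-1}\left(\frac Md-j\right).
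  \end{equation}

  Fix $r_0\in T$. The classes of the elements of $T$ generate the finite
  group $k\ZZ/d\ZZ$, which contains the class of $k-r_0$. Hence there
  are non-negative integers $\alpha_r$ with
  $\sum_r\alpha_rr\equiv k-r_0\pmod d$. Adding $d$ to $\alpha_{r_0}$, we
  may assume $\alpha\neq0$. For this $\alpha$ we have
  $M\equiv r_0\pmod d$. Then $p_M(z)=p_{r_0}(z)\neq0$, and $M/d$ is not
  an integer. So the coefficient \eqref{eq:coef} is non-zero, and
  $p_k(y_u(z))$ does not vanish identically on any neighborhood of
  $u=0$.
\end{proof}

\begin{lemma}\label{lem:sweep}
  Let $U$ be an open neighborhood of $0$ in $\CC^\Lambda$, and let $O$
  be an open neighborhood of $[z]$ in $\PP^{n-1}$. There is a non-empty
  open set $Y'\subseteq Y$ such that, for each $y\in Y'$, we have
  $y(z)\neq0$ and $[y(z)]\in O\cap Z(c)$ for some $c\in U$.
\end{lemma}

\begin{proof}
  Suppose that $y\in Y$ and $c\in\CC^\Lambda$ satisfy $y(z)\neq0$ and
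  \begin{equation}\label{eq:match}
    F_c(y(z);t)=G_y(t)-G_y(0).
  \end{equation}
  Then $F_c(y(z);t)$ takes the same value $-G_y(0)$ at every coordinate
  of $y(z)$, so $[y(z)]\in Z(c)$. We solve \eqref{eq:match} in two
  steps.

  For small $u\in\CC^T$, we have $p_r(y_u(z))\neq0$ for all $r\in T$.
  Define $c(u)\in\CC^\Lambda$ by
  \[
    c(u)_{r,1}=\frac{u_r}{p_r(y_u(z))}\qquad(r\in T),
  \]
  with all other entries zero. Then
  $F_{c(u)}(y_u(z);t)=t^d+\varphi_u(t)$, so $y_u$ and $c(u)$ satisfy
  \eqref{eq:match}. As $u\to0$, we have $c(u)\to0$ and $y_u(z)\to z$. By
  Lemma~\ref{lem:mellin}, we can fix $u$ so that $y^*:=y_u$ and
  $c^*:=c(u)$ satisfy
  \[
    c^*\in U,\qquad [y^*(z)]\in O,\qquad p_k(y^*(z))\neq0 .
  \]

  Now let $y\in Y$ be arbitrary. Every element of $T$ is a multiple of
  $k$. Hence $F_{c^*}(y(z);t)$, like $G_y(t)-G_y(0)$, is a polynomial in
  $t^k$ with leading term $t^d$ and no constant term. We can therefore
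  write
  \[
    G_y(t)-G_y(0)-F_{c^*}(y(z);t)=\sum_{s=1}^{d/k-1}\delta_s(y)\,t^{d-ks},
  \]
  where the $\delta_s$ are polynomial functions on $Y$ that vanish at
  $y^*$. For $y$ near $y^*$ we have $p_k(y(z))\neq0$. Let $c$ be
  obtained from $c^*$ by adding $\delta_s(y)/p_k(y(z))^s$ to the entry
  indexed by $(k,s)$, for $1\leq s<d/k$. Then $y$ and $c$ satisfy
  \eqref{eq:match}, and $c\to c^*$ as $y\to y^*$. Any sufficiently small
  open neighborhood $Y'$ of $y^*$ has the required property.
\end{proof}

\subsection{Existence of sequences of type
  \texorpdfstring{$S^{(n-1,1)}\oplus S^{(n)}$}{standard plus trivial}}

\begin{theorem}\label{thm:prescribed}
  Let $f$ be a homogeneous symmetric polynomial of positive degree. The
  following are equivalent.
  \begin{enumerate}
  \item\label{it:exists} There is a basis $g_1,\dots,g_{n-1}$ of a copy
    of $S^{(n-1,1)}$ in $R_d$ such that $g_1,\dots,g_{n-1},f$ is a
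    regular sequence.
  \item\label{it:points} We have $f(Q_k)\neq0$ for every divisor $k$ of
    $\gcd(n,d)$.
  \item\label{it:generic} The sequence $g_1^c,\dots,g_{n-1}^c,f$ given
    by \eqref{eq:family} is regular for all $c$ in a non-empty Zariski
    open subset of $\CC^\Lambda$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  It is clear that (\ref{it:generic}) implies (\ref{it:exists}), and
  (\ref{it:exists}) implies (\ref{it:points}) by
  Proposition~\ref{prop:forced}. Assume (\ref{it:points}).

  In the chart $x_n=1$, the equations of $Z(0)$ are $x_i^d=1$ for
  $1\leq i\leq n-1$. Their Jacobian matrix is invertible at each
  $z\in\V_d$. By the implicit function theorem, there are an open ball
  $U\subseteq\CC^\Lambda$ centered at $0$, open neighborhoods $O_z$ of
  the points $z\in\V_d$ in this chart, and holomorphic maps
  $\xi_z\colon U\to O_z$, such that
  \[
    Z(c)\cap O_z=\{\xi_z(c)\}\qquad\text{for all }c\in U.
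  \]
  The complement of $\bigcup_zO_z$ in $\PP^{n-1}$ is compact and
  disjoint from $Z(0)$. After shrinking $U$, we therefore have
  $Z(c)=\{\xi_z(c):z\in\V_d\}$ for all $c\in U$.

  We claim that none of the holomorphic functions $f\circ\xi_z$ is
  identically zero on $U$. Suppose that one is, and use the notation of
  \S\ref{sec:deform} for the corresponding point $z$. Apply
  Lemma~\ref{lem:sweep} to $U$ and $O_z$. For each $y\in Y'$, the point
  $[y(z)]$ equals $\xi_z(c)$ for some $c\in U$, so $f(y(z))=0$. Thus the
  polynomial function $y\mapsto f(y(z))$ vanishes on a non-empty open
  subset of $Y$, and hence on all of $Y$. Since $f$ is symmetric,
  Lemma~\ref{lem:Qk} gives $f(Q_k)=0$ for a divisor $k$ of $\gcd(n,d)$.
  This contradicts (\ref{it:points}) and proves the claim.

  Because $U$ is connected, the product of the finitely many functions
  $f\circ\xi_z$ is non-zero at some $c\in U$. For this $c$, the
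  polynomial $f$ has no zero on $Z(c)$. Consequently the resultant of
  $g_1^c,\dots,g_{n-1}^c,f$ is a non-zero polynomial in $c$. The
  sequence is regular wherever this polynomial does not vanish, which
  proves (\ref{it:generic}).
\end{proof}

\begin{theorem}\label{thm:std}
  There is a regular sequence of type $S^{(n-1,1)}\oplus S^{(n)}$, with
  $S^{(n-1,1)}$ in degree $d$ and $S^{(n)}$ in degree $a$, if and only
  if $\gcd(n,d)\mid a$. In that case the symmetric generator can be
  taken to be $p_a$.
\end{theorem}

\begin{proof}
  Suppose a sequence exists, and let $f$ be its symmetric generator. Put
  $m=\gcd(n,d)$ and let $\omega$ be a primitive $m^{\rm th}$ root of
  unity. The point $\omega Q_m$ is a permutation of $Q_m$, so
  $f(Q_m)=f(\omega Q_m)=\omega^af(Q_m)$. By
  Theorem~\ref{thm:prescribed} we have $f(Q_m)\neq0$, and hence
  $m\mid a$.

  Conversely, if $m\mid a$, then \eqref{eq:pQ} gives $p_a(Q_k)=n\neq0$
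  for every divisor $k$ of $m$. Theorem~\ref{thm:prescribed} applies
  with $f=p_a$.
\end{proof}

In particular, the degrees of the bad triple $(10,12,2)$ in
Example~\ref{ex:good} do occur. When $n$ and $d$ are coprime, the
condition in Theorem~\ref{thm:prescribed} is simply
$f(1,\dots,1)\neq0$.

\begin{remark}
  The set $\ZZ^\Lambda$ is Zariski dense in $\CC^\Lambda$, so the
  sequences in Theorem~\ref{thm:std} can be chosen with integer
  coefficients. Alternatively, take the $c_{r,s}$ algebraically
  independent over $\QQ$. If $f$ has rational coefficients, then so does
  the resultant in the proof of Theorem~\ref{thm:prescribed}. This one
  choice of $g_1^c,\dots,g_{n-1}^c$ therefore forms a regular sequence
  with $p_a$ for every multiple $a$ of $\gcd(n,d)$.
\end{remark}

\begin{remark}
  Let $I$ be generated by a sequence as in Theorem~\ref{thm:std}. The
  Koszul complex shows that a permutation of cycle type $\nu$ has graded
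  trace
  \[
    \frac{1-q^a}{1-q^d}\prod_i\frac{1-q^{d\nu_i}}{1-q^{\nu_i}}
  \]
  on $R/I$ (cf.\ \cite[\S3.4]{SCI}). By the Frobenius character formula,
  the graded multiplicity of $S^\lambda$ in $R/I$ is
  \[
    \frac{1-q^a}{1-q^d}\,s_\lambda(1,q,\dots,q^{d-1}),
  \]
  where $s_\lambda$ is the Schur function. For $a=\gcd(n,d)$, Garsia,
  Leven, Wallach and Xin \cite[\S2]{GLWX} proved by a unimodality
  argument that these expressions are polynomials with non-negative
  coefficients. Theorem~\ref{thm:std} realizes all of them in a single
  artinian complete intersection.
\end{remark}

\section{Regular sequences of arbitrary length}

\subsection{Reduction to maximal sequences}

\begin{prop}\label{prop:pad}
  Let $W$ be a graded representation of $\Sn$ of dimension $t\leq n$,
  concentrated in positive degrees. Let $W^+$ be the direct sum of $W$
  and $n-t$ trivial representations in degree $n!$. Then $W$ is the type
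  of a stable regular sequence if and only if $W^+$ is.
\end{prop}

\begin{proof}
  Let $I$ be generated by a stable regular sequence of length $t<n$. Its
  associated primes have height $t$, so none of them contains all the
  polynomials $e_j^{n!/j}$, $1\leq j\leq n$. Some linear combination of
  these polynomials lies in no associated prime. It extends the sequence
  by a symmetric polynomial of degree $n!$, and we may repeat this step.

  Conversely, let $I$ be generated by a stable regular sequence of type
  $W^+$. Lift $I/\mm I$ to a graded subrepresentation of $I$. Any
  homogeneous basis of the lift is a regular sequence. A homogeneous
  basis of the summand $W$ is therefore a stable regular sequence of
  type $W$.
\end{proof}

\subsection{Sequences containing \texorpdfstring{$S^{(2,2)}$}{S(2,2)}}

Let $n=4$. The following is the final theorem of \cite[\S4]{GGW}.

\begin{theorem}[Galetto, Geramita, Wehlau]\label{thm:22}
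  A regular sequence with $S^{(2,2)}$ in degree $a$ and symmetric
  generators of degrees $d_1,d_2$ exists in exactly two situations:
  when $a\in\{2,4\}$ and $(d_1,d_2)\neq(1,1)$, and when $a\geq5$ and
  $(a-2,a-4,d_1,d_2)$ is a regular degree sequence.
\end{theorem}

\begin{cor}
  A regular sequence of type $S^{(2,2)}$ in degree $a$ exists if and
  only if $a\notin\{1,3\}$. One of type $S^{(2,2)}\oplus S^{(4)}$, in
  degrees $a$ and $d_1$, exists if and only if $a\notin\{1,3\}$ and
  $ad_1$ is even.
\end{cor}

\begin{proof}
  By Proposition~\ref{prop:pad}, the first statement is the case
  $d_1=24$ of the second, and the second is decided by
  Theorem~\ref{thm:22} with $d_2=24$. This settles $a\leq4$. For
  $a\geq5$ we apply Theorem~\ref{thm:sym} to $(a-2,a-4,d_1,24)$. The
  inequalities are immediate if $1\in J$, if $\#J=1$, or if $J=\{2,3\}$.
  The one for $J=\{3,4\}$ holds because $\sg{3,4}$ omits only $1$, $2$
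  and $5$, no two of which differ by $2$. The one for $J=\{2,4\}$ says
  that $ad_1$ is even. In that case $a-4$ and $d_1$ are not both $1$,
  which gives the inequality for $J=\{2,3,4\}$.
\end{proof}

\subsection{The classification}

Combining the list of types in \cite[Prop.~2.5]{SCI} with
Proposition~\ref{prop:pad} and Theorems~\ref{thm:sym}, \ref{thm:alt},
\ref{thm:std} and~\ref{thm:22}, we obtain the full answer.

\begin{theorem}\label{thm:all}
  Let $n\geq2$, and let $W$ and $W^+$ be as in
  Proposition~\ref{prop:pad}. Then $W$ is the type of a stable regular
  sequence in $R$ if and only if $W^+$ is one of the following direct
  sums:
  \begin{enumerate}
  \item trivial representations in degrees $d_1,\dots,d_n$, where
    $N_J(d_1,\dots,d_n)\geq\#J$ for all non-empty
    $J\subseteq\{1,\dots,n\}$;
  \item $S^{(1^n)}$ in degree $b+\binom n2$ and trivial representations
    in degrees $d_1,\dots,d_{n-1}$, where $b\geq0$ and \eqref{eq:alt}
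    holds for all non-empty $J\subseteq\{1,\dots,n\}$;
  \item $S^{(n-1,1)}$ in degree $d$ and a trivial representation in
    degree $a$, where $\gcd(n,d)\mid a$;
  \item for $n=4$, $S^{(2,2)}$ in degree $a$ and trivial representations
    in degrees $d_1,d_2$, where either $a\in\{2,4\}$ and
    $(d_1,d_2)\neq(1,1)$, or $a\geq5$ and $(a-2,a-4,d_1,d_2)$ satisfies
    the inequalities in (1).
  \end{enumerate}
\end{theorem}

\end{document}
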